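\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{cite}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{identity}{Identity}
{\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]}

\newcommand{\bra}[1]{\langle\,#1\,|}
\newcommand{\ket}[1]{|\,#1\,\rangle}
\newcommand{\moy}[1]{\langle\,#1\,\rangle}
\newcommand{\la}{\lambda}
\newcommand{\Lk}{\mathcal{L}_\kappa}
\newcommand{\hh}{\mathbf{h}}

\title{\bf On the Izergin and Slavnov representations of SoV scalar products:
a short proof in the XXX case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider the antiperiodic XXX chain solved by separation of variables (SoV).
Kitanine, Maillet, Niccoli and Terras proved that the scalar product of a
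separate state with an eigenstate is zero, an Izergin or Slavnov determinant, or
a generalized Slavnov determinant, according to the numbers of roots of the two
states. We give a short and self-contained proof of this theorem. The rows of
the SoV determinant are linear forms which vanish on the image of the Baxter
difference operator. After inserting a twist, it is enough to write one
determinant in two triangular bases of polynomials. This gives a single formula
for all numbers of roots, and also fixes its normalization. The vanishing
property, the Slavnov representations and the formula for two arbitrary separate
states are all read off from it.
\end{abstract}

\section{Introduction}

The computation of form factors and correlation functions of a quantum
integrable model requires manageable expressions for scalar products. In the
algebraic Bethe ansatz these are supplied by two determinants: that of Izergin
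\cite{Ize87} for the domain wall partition function, and that of Slavnov
\cite{Sla89} for the overlap of an on-shell and an off-shell Bethe vector. The
determinant formulas for the form factors of Heisenberg chains \cite{KitMT99}
are built on the latter.

Sklyanin's separation of variables (SoV) \cite{Skl90,Skl92} produces
determinants of a different kind. The scalar product of two separate states is a
dressed Vandermonde determinant whose rows are labelled by the inhomogeneity
parameters \cite{GroMN12,Nic13}. It is easy to derive, but it takes the form
$0/0$ for the homogeneous chain. For the antiperiodic XXX model this difficulty
was removed by Kitanine, Maillet, Niccoli and Terras \cite{KMNT}. Their main
result \cite[Theorem 3.3]{KMNT} concerns a separate state with $M$ roots and an
eigenstate with $R$ Bethe roots. The scalar product is zero if $M<R$, is both an
Izergin and a Slavnov determinant if $M=R$, and is a generalized Slavnov
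determinant if $M>R$. This theorem yields the form factors \cite{KMNT} and
enters the computation of the correlation functions \cite{NicPT21}. Analogous
results have since been obtained and used for other chains
\cite{KMNT18,PeiT20,NicT26}.

The proof in \cite{KMNT} is a chain of determinant identities which extend
results of Kostov \cite{Kos12}, Kostov and Matsuo \cite{KosM12}, and Foda and
Wheeler \cite{FodW12a,FodW12b}. The SoV determinant is first exchanged for a
determinant of size $M+R$, and the Bethe equations then reduce the size to $M$.
On the Bethe ansatz side, the shortest derivation of Slavnov's formula known to
us is that of Belliard and Slavnov \cite{BelS19}. It treats equal numbers of
roots and gives the result up to a factor which has to be found separately.

The aim of this article is to pass from the SoV determinant to the determinant
of size $M$ in one step. We start from a fact which is familiar in the
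functional approach to SoV \cite{Smi98,CavGL19,GroLRV20}: the linear forms which
make up the SoV determinant annihilate the image of the Baxter operator. With a
twist $\kappa$ in the scalar product, this operator raises the degree of every
polynomial by exactly the length of the chain. The two determinants are then
related by a triangular change of basis. The same relation, applied to one
special state, determines the constant between them. The result contains the
factor $(1-\kappa)^{R-M}$, which accounts for the three cases of the theorem at
$\kappa=1$. The only determinant evaluations that we quote are those of
Vandermonde and Cauchy, the second being needed only for the Izergin form. Two
prefactors in our statement differ from those printed in \cite{KMNT}; see
Remark~\ref{rem-norm}.

The plan is the following. Section~\ref{sec-model} fixes the notation for
separate states and Baxter polynomials. Section~\ref{sec-sp} contains the
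identities and the theorems, with complete proofs. In section~\ref{sec-comp} we
compare the argument with the earlier ones and indicate the origin of its
ingredients.

\section{The antiperiodic XXX chain and its separate states}
\label{sec-model}

In this section we collect the definitions which are needed to state the
results. The conventions are those of \cite{KMNT}.

\subsection{Separate states}

Fix $N\ge1$, $\eta\ne0$ and inhomogeneity parameters $\xi_1,\dots,\xi_N$ such
that
\begin{equation}\label{generic}
  \xi_m-\xi_n\notin\{0,\eta,-\eta\}\qquad\text{for } m\ne n .
\end{equation}
We write $f^\pm(\la)=f(\la\pm\eta)$ and
\begin{equation}
  d(\la)=\prod_{n=1}^N(\la-\xi_n),\qquad a=d^+,\qquad
  V(x_1,\dots,x_n)=\prod_{j<k}(x_k-x_j).
\end{equation}
Thus $d(\xi_n)=a(\xi_n-\eta)=0$, while $a(\xi_n)$ and $d(\xi_n-\eta)$ are
non-zero.

Let $A,B,C,D$ be the entries of the monodromy matrix of the inhomogeneous XXX
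chain of spin $1/2$. The antiperiodic transfer matrix is $B(\la)+C(\la)$. The
SoV bases $\bra{\hh}$ and $\ket{\hh}$, with $\hh\in\{0,1\}^N$, diagonalize
$D(\la)$ and satisfy
\begin{equation}
  \moy{\mathbf{k}\,|\,\hh}
  =\frac{\delta_{\mathbf{k},\hh}}{V(\{\xi\})\,V(\{\xi-h\eta\})},
\end{equation}
where $\{\xi\pm h\eta\}$ is the list of the numbers $\xi_n\pm h_n\eta$. The
separate states attached to two polynomials $\alpha$ and $\beta$ are
\begin{align}
  \bra{\alpha}&=\sum_{\hh}\prod_{n=1}^N\alpha(\xi_n-h_n\eta)\
                V(\{\xi-h\eta\})\,\bra{\hh},\\
  \ket{\beta}&=\sum_{\hh}\prod_{n=1}^N\beta(\xi_n-h_n\eta)\
                V(\{\xi+h\eta\})\,\ket{\hh}.
\end{align}
Their scalar product is therefore
\begin{equation}\label{sp}
  \moy{\alpha\,|\,\beta}
  =\sum_{\hh}\prod_{n=1}^N(\alpha\beta)(\xi_n-h_n\eta)\
   \frac{V(\{\xi+h\eta\})}{V(\{\xi\})}.
\end{equation}
All the results below are statements about this finite sum.

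\subsection{Baxter polynomials and eigenstates}

Let $\tau$ be a polynomial. A \emph{Baxter polynomial} for $\tau$ is a
polynomial $Q(\la)=\prod_{j=1}^R(\la-\la_j)$ such that
\begin{equation}\label{TQ}
  \tau\,Q=d\,Q^+-a\,Q^-,\qquad Q(\xi_n)\ne0\quad(1\le n\le N).
\end{equation}
Its roots, the Bethe roots, need not be distinct. One also writes $Q=Q_\tau$.
The state $\ket{Q_\tau}$ is an eigenstate of the transfer matrix with eigenvalue
$\tau$, and for generic inhomogeneities all eigenstates arise in this way
\cite[section 2]{KMNT}. This explains the terminology, but only \eqref{TQ} is
used in our proofs.

We note two consequences of \eqref{TQ}. At large $\la$ we have
$Q^\pm/Q=1\pm R\eta/\la+O(\la^{-2})$ and
$d-a=-N\eta\la^{N-1}+O(\la^{N-2})$, so that
\begin{equation}\label{tau-lead}
  \tau(\la)=(2R-N)\,\eta\,\la^{N-1}+O(\la^{N-2}).
\end{equation}
In particular a Baxter polynomial $Q_{-\tau}$ for $-\tau$ has degree $N-R$.
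Next, evaluation at $\xi_n$ and at $\xi_n-\eta$ gives
\begin{equation}\label{TQ-xi}
  \frac{Q(\xi_n-\eta)}{Q(\xi_n)}=-\frac{\tau(\xi_n)}{a(\xi_n)},\qquad
  (\tau Q)(\xi_n-\eta)=d(\xi_n-\eta)\,Q(\xi_n)\ne0 .
\end{equation}

\section{Determinant representations for the scalar products}
\label{sec-sp}

In this section $Q$ is a Baxter polynomial of degree $R$, and
$\alpha(\la)=\prod_{k=1}^M(\la-\alpha_k)$ has any degree $M\ge0$. The sum
\eqref{sp} is a polynomial in the $\alpha_k$, so that we may take these roots
pairwise distinct, and generic when necessary. At other values the formulas hold
by continuity.

\subsection{The twisted scalar product as a determinant of linear forms}

For $\kappa\in\mathbb{C}$, and with $|\hh|=h_1+\dots+h_N$, we set
\begin{equation}\label{Z}
  Z_\kappa(\alpha)=\sum_{\hh}\kappa^{|\hh|}
  \prod_{n=1}^N(\alpha Q)(\xi_n-h_n\eta)\
  \frac{V(\{\xi+h\eta\})}{V(\{\xi\})} .
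\end{equation}
This is a polynomial in $\kappa$, and $Z_1(\alpha)=\moy{\alpha\,|\,Q}$. We also
define $N$ linear forms on polynomials,
\begin{equation}\label{ell}
  \ell_n(F)=(QF)(\xi_n)+\kappa\,w_n\,(QF)(\xi_n-\eta),
\end{equation}
where
\begin{equation}\label{w}
  w_n=-\frac{a(\xi_n)}{d(\xi_n-\eta)}
     =\prod_{m\ne n}\frac{\xi_n-\xi_m+\eta}{\xi_n-\xi_m-\eta}.
\end{equation}
In this notation the usual SoV determinant \cite{Nic13,KMNT} reads as follows.

\begin{proposition}\label{prop-sov}
We have
$V(\{\xi\})\,Z_\kappa(\alpha)
 =\det_{1\le n,m\le N}\big[\ell_n(\la^{m-1}\alpha)\big]$.
\end{proposition}

\begin{proof}
By linearity in each row, the determinant equals
\[
  \sum_{\hh}\prod_{n=1}^N\big[(\kappa w_n)^{h_n}\,(\alpha Q)(\xi_n-h_n\eta)\big]
  \ V(\{\xi-h\eta\}).
\]
Moreover $V(\{\xi+h\eta\})/V(\{\xi-h\eta\})=\prod_n w_n^{h_n}$. Indeed, a pair
$\{m,n\}$ contributes $1$ to both sides if $h_m=h_n$, and it contributes
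$(\xi_n-\xi_m+\eta)/(\xi_n-\xi_m-\eta)$ to both sides if $h_n=1$, $h_m=0$.
\end{proof}

\subsection{Some elementary identities}

Our tool is the twisted Baxter operator
\begin{equation}\label{L}
  \Lk u=d\,u^+-\kappa\,\tau\,u-\kappa^2 a\,u^- .
\end{equation}
Replacing $\tau Q$ by $dQ^+-aQ^-$, we see that for any rational function $\psi$
\begin{equation}\label{factor}
  \Lk(Q\psi)=d\,Q^+\phi+\kappa\,a\,Q^-\phi^-,
  \qquad\text{where}\quad \phi=\psi^+-\kappa\,\psi .
\end{equation}

\begin{identity}\label{id-kill}
For every polynomial $u$ and every $n$, we have $\ell_n(\Lk u)=0$.
\end{identity}

\begin{proof}
By \eqref{factor} with $\psi=u/Q$, we have $Q\,\Lk u=d\,W+\kappa\,a\,W^-$, where
$W=Qu^+-\kappa Q^+u$ is a polynomial. The values of $Q\,\Lk u$ at $\xi_n$ and at
$\xi_n-\eta$ are thus $\kappa\,a(\xi_n)W(\xi_n-\eta)$ and
$d(\xi_n-\eta)W(\xi_n-\eta)$. They cancel in \eqref{ell}.
\end{proof}

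We now come to the main step. It expresses $Z_\kappa(\alpha)$ in terms of
\begin{equation}\label{Delta}
  \Delta_\kappa(\alpha)
  =\frac{\det_{1\le j,k\le M}\big[(\Lk\la^{j-1})(\alpha_k)\big]}
        {V(\alpha_1,\dots,\alpha_M)},
\end{equation}
which is again a polynomial in $\kappa$.

\begin{identity}\label{id-main}
For every $M\ge0$ and $\kappa\ne\pm1$, we have
\begin{equation}\label{master}
  Z_\kappa(\alpha)=(-1)^{N(M+R)}\,(1+\kappa)^{N-M-R}\,(1-\kappa)^{R-M}\,
  \Delta_\kappa(\alpha)\prod_{j=1}^R d(\la_j).
\end{equation}
\end{identity}

\begin{proof}
Consider the two families of $M+N$ polynomials
\[
  \big(1,\dots,\la^{M-1},\ \alpha,\dots,\la^{N-1}\alpha\big),
  \qquad
  \big(1,\dots,\la^{N-1},\ \Lk1,\dots,\Lk\la^{M-1}\big).
\]
Since $\deg\tau<N$, we have $\Lk\la^{j}=(1-\kappa^2)\la^{N+j}+\text{lower terms}$.
Both families are therefore triangular with respect to
$1,\la,\dots,\la^{M+N-1}$, with determinants $1$ and $(1-\kappa^2)^M$. Apply to
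them the $M+N$ linear forms
$F\mapsto F(\alpha_1),\dots,F(\alpha_M),\ell_1(F),\dots,\ell_N(F)$. This gives
\[
  (1-\kappa^2)^M
  \det\begin{pmatrix}
     \alpha_k^{j-1} & 0\\[2pt]
     \ast & \ell_n(\la^{m-1}\alpha)
  \end{pmatrix}
  =\det\begin{pmatrix}
     \ast & (\Lk\la^{j-1})(\alpha_k)\\[2pt]
     \ell_n(\la^{m-1}) & 0
  \end{pmatrix},
\]
where the zero blocks come from $\alpha(\alpha_k)=0$ and from
Identity~\ref{id-kill}. By Proposition~\ref{prop-sov}, this means that
\begin{equation}\label{ratio}
  (1-\kappa^2)^M\,Z_\kappa(\alpha)
  =(-1)^{NM}\,Z_\kappa(1)\,\Delta_\kappa(\alpha).
\end{equation}

To find $Z_\kappa(1)$, we take $\alpha=d$ in \eqref{ratio}. Only
$\hh=(1,\dots,1)$ contributes to $Z_\kappa(d)$, which by \eqref{TQ-xi} is a
non-zero multiple of $\kappa^N$. Hence $Z_\kappa(1)$ divides
$\kappa^N(1-\kappa^2)^N$. Its constant term $\prod_nQ(\xi_n)$ and its top term
$\kappa^N\prod_nQ(\xi_n-\eta)$ are both non-zero. Therefore
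\begin{equation}\label{Z1}
  Z_\kappa(1)=(1+\kappa)^{N-p}\,(1-\kappa)^{p}\prod_{n=1}^NQ(\xi_n)
\end{equation}
for some integer $p$. Comparing the coefficients of $\kappa$ in \eqref{Z} and
\eqref{Z1}, and using \eqref{TQ-xi}, we get
\[
  N-2p=\sum_{n=1}^N\frac{Q(\xi_n-\eta)}{Q(\xi_n)}\,
        \frac{a(\xi_n)}{\eta\,d'(\xi_n)}
      =-\frac1\eta\sum_{n=1}^N\frac{\tau(\xi_n)}{d'(\xi_n)} .
\]
By Lagrange interpolation the last sum is the coefficient of $\la^{N-1}$ in
$\tau$, so that $p=R$ by \eqref{tau-lead}. It remains to insert \eqref{Z1} in
\eqref{ratio} and to write $\prod_nQ(\xi_n)=(-1)^{NR}\prod_jd(\la_j)$.
\end{proof}

The two remaining identities put the result in its customary forms. Let
\begin{equation}
  t_\mu(x)=\frac{\mu}{x}-\frac1{x+\eta},\qquad t=t_1,
\end{equation}
and note that $t(x-\eta)=t(-x)$. For $M=R+S$ with $S\ge0$, the
\emph{generalized Slavnov determinant} of \cite{KMNT} is
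\begin{equation}\label{Slavnov}
  \mathcal{S}^{(-1)}_{R,M}(\{\la\},\{\alpha\}|\{\xi\})
  =\frac{\prod_{j=1}^R\prod_{k=1}^M(\la_j-\alpha_k+\eta)}
        {V(\la_1,\dots,\la_R)\,V(\alpha_M,\dots,\alpha_1)}\
   \det_M\mathcal{H},
\end{equation}
where
\begin{alignat*}{2}
  \mathcal{H}_{jk}
  &=-\frac{a(\alpha_k)}{d(\alpha_k)}\,t(\la_j-\alpha_k)
    -\frac{Q^+(\alpha_k)}{Q^-(\alpha_k)}\,t(\alpha_k-\la_j)
  &\qquad&\text{for } j\le R,\\
  \mathcal{H}_{jk}
  &=-\frac{a(\alpha_k)}{d(\alpha_k)}\,\alpha_k^{j-R-1}
    -\frac{Q^+(\alpha_k)}{Q^-(\alpha_k)}\,(\alpha_k+\eta)^{j-R-1}
  &&\text{for } j>R .
\end{alignat*}
For $S=0$ it is the usual Slavnov determinant $\mathcal{S}^{(-1)}_M$. As
$\det\mathcal{H}$ is antisymmetric in the $\la_j$, the expression
\eqref{Slavnov} extends analytically to coinciding $\la_j$. The next identity
says that it is \eqref{Delta} written in a basis of partial fractions.

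\begin{identity}\label{id-slavnov}
For $M=R+S$ with $S\ge0$, we have
\begin{equation}\label{lim}
  \lim_{\kappa\to1}\frac{\Delta_\kappa(\alpha)}{(1-\kappa)^{S}}
  =(-1)^{R+S(S+1)/2}\prod_{k=1}^Md(\alpha_k)\
   \mathcal{S}^{(-1)}_{R,M}(\{\la\},\{\alpha\}|\{\xi\}).
\end{equation}
\end{identity}

\begin{proof}
Let $\kappa\ne1$, and suppose first that the $\la_j$ are distinct. We solve
$\psi_j^+-\kappa\psi_j=\phi_j$ for
\[
  \phi_j=-t_\kappa(\la-\la_j)\quad(j\le R),\qquad
  \phi_j=-(\la+\eta)^{j-R-1}\quad(R<j\le M).
\]
For $j\le R$ we take $\psi_j=1/(\la-\la_j)$. For $j>R$ there is, by
triangularity, a polynomial solution of degree $j-R-1$ with leading coefficient
$1/(\kappa-1)$. The $Q\psi_j$ are polynomials of degree less than $M$, and the
matrix of their coefficients is block triangular. Evaluation at
$\la_1,\dots,\la_R$ shows that the first block has determinant
$\prod_jQ'(\la_j)/V(\la_1,\dots,\la_R)=V(\la_R,\dots,\la_1)$. The second block
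has determinant $(\kappa-1)^{-S}$. Using the $Q\psi_j$ in place of the monomials
in \eqref{Delta}, we obtain from \eqref{factor}
\begin{equation}\label{basis}
  \frac{\Delta_\kappa(\alpha)}{(\kappa-1)^{S}}
  =\frac{\det_M\big[(d\,Q^+\phi_j+\kappa\,a\,Q^-\phi_j^-)(\alpha_k)\big]}
        {V(\la_R,\dots,\la_1)\,V(\alpha_1,\dots,\alpha_M)} .
\end{equation}
This computation does not use that $\tau$ is a polynomial. It is valid for free
parameters $\la_j$, with $\tau=(dQ^+-aQ^-)/Q$. The numerator on the right is
antisymmetric in the $\la_j$ and polynomial in $\kappa$. Hence \eqref{basis}
extends to coinciding $\la_j$, and its right hand side is jointly continuous in
the $\la_j$ and $\kappa$.

At $\kappa=1$ the matrix entries in \eqref{basis} are
$d(\alpha_k)\,Q(\alpha_k-\eta)\,\mathcal{H}_{jk}$. We now write
$Q(\alpha_k-\eta)=(-1)^R\prod_j(\la_j-\alpha_k+\eta)$ and reverse the order in
both Vandermonde determinants. This gives \eqref{lim}, since
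$S+RM+\binom R2+\binom M2\equiv R+S(S+1)/2 \pmod 2$.
\end{proof}

Finally, the \emph{generalized Izergin determinant} is
\begin{equation}\label{Izergin}
  \mathcal{I}^{(\mu)}_N(\{z\},\{\xi\})
  =\frac{\prod_{j,n=1}^N(z_j-\xi_n+\eta)}
        {V(z_1,\dots,z_N)\,V(\xi_N,\dots,\xi_1)}\
   \det_N\big[t_\mu(z_j-\xi_n)\big].
\end{equation}
Its expansion in Cauchy determinants is well known (see for instance
\cite{KajN03,Kos12}), and we recall it for completeness.

\begin{identity}\label{id-izergin}
For $P(\la)=\prod_{j=1}^N(\la-z_j)$, we have
\begin{equation}
  \prod_{j=1}^Nd(z_j)\ \mathcal{I}^{(\mu)}_N(\{z\},\{\xi\})
  =\sum_{\hh}(-\mu)^{|\hh|}\prod_{n=1}^NP(\xi_n-h_n\eta)\
   \frac{V(\{\xi+h\eta\})}{V(\{\xi\})}.
\end{equation}
\end{identity}

\begin{proof}
Put $y_n=\xi_n+h_n\eta-\eta$. By linearity in each column and Cauchy's formula,
\[
  \det_N\big[t_\mu(z_j-\xi_n)\big]
  =(-1)^N\sum_{\hh}(-\mu)^{|\hh|}\,
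   \frac{V(z_1,\dots,z_N)\,V(y_N,\dots,y_1)}{\prod_{j,n}(z_j-y_n)} .
\]
For both values of $h_n$, the product $\prod_j(z_j-\xi_n+\eta)/(z_j-y_n)$ equals
$P(\xi_n-h_n\eta)/P(\xi_n)$. The claim follows, because $V$ is translation
invariant and $\prod_nP(\xi_n)=(-1)^N\prod_jd(z_j)$.
\end{proof}

\subsection{The case of two arbitrary separate states}

The sum \eqref{sp} depends only on the product $\alpha\beta$, and $Q=1$ is a
Baxter polynomial for $\tau=d-a$. The general scalar product is thus the case
$R=0$ of Identity~\ref{id-main}, and we recover \cite[Theorem 3.2]{KMNT}.

\begin{theorem}\label{th-off}
Let $\alpha$ and $\beta$ be monic polynomials, and let $z_1,\dots,z_L$ be the
roots of $\alpha\beta$. Then
\begin{equation}\label{off}
  \moy{\alpha\,|\,\beta}=(-1)^{NL}\,2^{N-L}\,
  \frac{\det_L\big[d(z_k)\,z_k^{j-1}+a(z_k)\,(z_k-\eta)^{j-1}\big]}
       {V(z_1,\dots,z_L)} .
\end{equation}
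If $L=N$, one also has
$\moy{\alpha\,|\,\beta}
 =\prod_{k=1}^Nd(z_k)\ \mathcal{I}^{(-1)}_N(\{z\},\{\xi\})$.
\end{theorem}

\begin{proof}
For $Q=1$, equation \eqref{factor} reads $\Lk\psi=d\phi+\kappa a\phi^-$. On
polynomials of degree less than $L$, the map $\psi\mapsto\phi$ has determinant
$(1-\kappa)^L$. Hence $(1-\kappa)^{-L}\Delta_\kappa(\alpha\beta)$ tends to the
ratio in \eqref{off} as $\kappa\to1$, and \eqref{off} follows from
\eqref{master}. The last assertion is Identity~\ref{id-izergin} with $\mu=-1$.
\end{proof}

\subsection{The case of a separate state and an eigenstate}

We can now prove the main theorem, \cite[Theorem 3.3]{KMNT}.

\begin{theorem}\label{th-main}
Assume \eqref{generic}. Let $Q_\tau(\la)=\prod_{j=1}^R(\la-\la_j)$ be a Baxter
polynomial for $\tau$, and let $\alpha(\la)=\prod_{k=1}^M(\la-\alpha_k)$.

If $M<R$, then
\begin{equation}\label{sp-less}
  \moy{\alpha\,|\,Q_\tau}=0 .
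\end{equation}

If $M=R$, then
\begin{align}
  \moy{\alpha\,|\,Q_\tau}
  &=(-1)^M\,2^{N-2M}\prod_{k=1}^M\big[d(\alpha_k)\,d(\la_k)\big]\
    \mathcal{S}^{(-1)}_M(\{\la\},\{\alpha\}|\{\xi\})
    \label{sp-slavnov}\\
  &=(-1)^N\prod_{k=1}^M\big[d(\alpha_k)\,d(\la_k)\big]\
    \mathcal{I}^{(1)}_N(\{\alpha\}\cup\{\widehat\la\},\{\xi\}),
    \label{sp-izergin}
\end{align}
where, in the second line, $\widehat\la_1,\dots,\widehat\la_{N-R}$ are the roots
of a Baxter polynomial $Q_{-\tau}$ for $-\tau$.

If $M=R+S$ with $S>0$, then, with $\epsilon=(-1)^{NS+S(S+1)/2}$,
\begin{equation}\label{sp-more}
  \moy{\alpha\,|\,Q_\tau}
  =\epsilon\,(-1)^R\,2^{N-M-R}\prod_{k=1}^Md(\alpha_k)\prod_{j=1}^Rd(\la_j)\
   \mathcal{S}^{(-1)}_{R,M}(\{\la\},\{\alpha\}|\{\xi\}).
\end{equation}
\end{theorem}

\begin{proof}
Let $\kappa\to1$ in \eqref{master}. If $M<R$, the factor $(1-\kappa)^{R-M}$ gives
\eqref{sp-less}. If $M\ge R$, Identity~\ref{id-slavnov} gives \eqref{sp-slavnov}
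and \eqref{sp-more}.

By \eqref{TQ-xi}, the ratios $Q(\xi_n-\eta)/Q(\xi_n)$ for $Q_\tau$ and for
$Q_{-\tau}$ are opposite. For $M=R$, the sum \eqref{sp} is therefore the sum of
Identity~\ref{id-izergin}, with $\mu=1$ and $P=\alpha\,Q_{-\tau}$, multiplied by
\begin{equation}\label{rescale}
  \prod_{n=1}^N\frac{Q_\tau(\xi_n)}{Q_{-\tau}(\xi_n)}
  =(-1)^N\,\frac{\prod_{j=1}^Rd(\la_j)}{\prod_{j=1}^{N-R}d(\widehat\la_j)} .
\end{equation}
This is \eqref{sp-izergin}.
\end{proof}

In \eqref{off}, \eqref{sp-slavnov} and \eqref{sp-more} the inhomogeneity
parameters appear explicitly only through $a$ and $d$, as is required for the
homogeneous limit. The singularities of the right hand sides in the $\alpha_k$
are removable. In particular one root may be put equal to some $\xi_n$, which is
the case used for the form factors in \cite[section 4]{KMNT}.

\begin{rem}\label{rem-norm}
The determinants in Theorem~\ref{th-main} are exactly those of \cite{KMNT}, but
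two prefactors have to be corrected in the preprint version that we used.

First, \eqref{sp-izergin} is printed there without the factor \eqref{rescale},
which amounts to another normalization of the eigenstate. As a check, take $N=1$
and $M=R=0$. Then $\moy{1\,|\,1}=2$, $\widehat\la_1=\xi_1-\eta/2$ and
$\mathcal{I}^{(1)}_1=-2$, in agreement with \eqref{sp-izergin}.

Second, \eqref{sp-more} is printed without the sign $\epsilon$. As a check, take
$R=0$, $M=1$ and $\alpha_1\to\infty$. Then
$\moy{\alpha\,|\,1}\sim(-\alpha_1)^N\moy{1\,|\,1}=(-2\alpha_1)^N$, whereas
$2^{N-1}d(\alpha_1)\,\mathcal{S}^{(-1)}_{0,1}\sim-(2\alpha_1)^N$. The ratio is
$(-1)^{N+1}=\epsilon$.

Also, the function $E^-_{\{\xi\}}$ in \cite[Theorem 3.2]{KMNT} should be read as
$E^+_{\{\xi\}}=a/d$, as in Identity~$2'$ of that paper and in \eqref{off}.
\end{rem}

\section{Correspondence with the earlier derivations}
\label{sec-comp}

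In this section we indicate which parts of the known proofs have been removed,
and which of our ingredients were already available.

The proof in \cite{KMNT} also begins with Proposition~\ref{prop-sov}. It then
establishes a duality between two determinants of equal size, by way of the
Izergin determinant, and extends it to unequal sizes by sending parameters to
infinity (Identities~2 and~$2'$ there). The vanishing for $M<R$ is deduced from
this duality and from the second solution $Q_{-\tau}$. For $M=R$, the dual
determinant is reduced by means of an auxiliary matrix of size $2R$, whose
determinant has to be computed (Identity~3). The case $M>R$ needs a larger
auxiliary matrix with $M-R$ extra parameters, and occupies an appendix
(Identity~4). The arguments of \cite{KosM12,FodW12b} are alternative ways to
perform the reduction for $M=R$. The derivation of \cite{PeiT20} for the XXZ
chain likewise passes through an Izergin-type determinant and an auxiliary
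matrix.

Here the duality, the limits at infinity and the determinant of size $M+R$ are
absent from the proof of Theorem~\ref{th-main}. Identity~\ref{id-main} treats
all values of $M$ together, and the off-shell formula \eqref{off} becomes a
special case instead of a preliminary step. The polynomial $Q_{-\tau}$ is used
only for the formula in which it appears.

The method of \cite{BelS19} is close to ours in spirit, since the matrix of the
linear system found there can be viewed as the untwisted Baxter operator in a
Lagrange basis. That method starts from the action of the transfer matrix on
off-shell Bethe vectors. It requires a condition on the rank of the system, and
for the XXX chain it fixes the remaining factor by Izergin's evaluation of the
domain wall partition function. To obtain Theorem~\ref{th-main} from it, one
would still have to relate separate states to Bethe vectors and to treat $M>R$.
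None of these steps is needed above.

As for the ingredients, Identity~\ref{id-kill} is a discrete and twisted form of
the self-adjointness of the Baxter operator. This property is used in
\cite{CavGL19,GroLRV20} to construct the SoV measure and to prove orthogonality,
and related identities for the Toda chain appear in \cite{Smi98}. Twisted sums
such as \eqref{Z} occur in \cite{KMNT,PeiT20}, and determinant formulas for
overlaps between different twists are given in \cite{BelS21}. The comparison of
two bases which leads to \eqref{ratio} is modelled on the classical treatment of
Sylvester's resultant: at $\kappa=0$ it reduces to
$\prod_n\alpha(\xi_n)=(-1)^{NM}\prod_kd(\alpha_k)$. Formula \eqref{Z1} with $p=R$
is equivalent to a special case of the theorem of Gorsky, Zabrodin and Zotov on
the spectrum of the Ruijsenaars--Schneider Lax matrix
\cite[Theorem 1]{GorZZ14}, which they prove by a determinant duality of the kind
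just described. To our knowledge, what is new is the direct passage from the SoV
determinant to the Slavnov determinants through \eqref{ratio}, together with the
observation that this relation determines its own normalization.

\end{document}
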